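\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}

\title{Complexes of maximum diameter on polynomially many vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H_s(n,d)$ be the largest diameter of a strongly connected
$(d-1)$-dimensional simplicial complex on $n$ vertices. We show that there is an
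absolute constant $C$ such that
$H_s(n,d)=\lfloor(\binom{n}{d-1}-d)/(d-1)\rfloor$ for all $d\ge3$ and $n\ge d^C$.
This formula was previously known for fixed $d$ and $n$ beyond an unspecified
threshold. Our threshold is best possible up to the value of $C$. We also obtain
the exact value when $3\le n-d\le n^{1/C}$.
\end{abstract}

\section{Introduction}

The facets of a pure simplicial complex are the vertices of its \emph{dual graph},
in which two facets are adjacent if they share a \emph{ridge}, that is, a face of
codimension one. The complex is \emph{strongly connected} if the dual graph is
connected, and its \emph{diameter} is then the diameter of that graph.

This parameter comes from polytope theory, where it is the subject of the Hirsch
conjecture, refuted by Santos \cite{S1}. Santos \cite{S2} also asked how large it
can be without any geometric assumption. We write $H_s(n,d)$ for the maximum
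diameter of a strongly connected pure complex on $n$ vertices whose facets have $d$
vertices. The $\ell$ facets on a shortest path contain exactly $(d-1)\ell+1$
ridges, so
\begin{equation}\label{upper}
H_s(n,d)\le\left\lfloor\frac1{d-1}\binom n{d-1}-\frac d{d-1}\right\rfloor .
\end{equation}

For fixed $d$ and large $n$, Criado and Santos \cite{CS} matched the order of
magnitude of \eqref{upper}, and Criado and Newman \cite{CN} came within a factor
$O(d^2)$ of it. Bohman and Newman \cite{BN} proved that it is asymptotically tight.
This also follows from work of D\k{e}bski, Lonc and Rz\k{a}\.zewski \cite{DLR}, and
the error term was improved by Gould and Kelly \cite{GK}. Parczyk, Rathke and
Szab\'o \cite{PRS} settled the case $d=3$. The strongest result so far is due to
Glock, Parczyk, Rathke and Szab\'o, whose parameter $d$ is one less than ours.

\begin{theorem}[Theorem 1.1 of \cite{GPRS}]\label{known}
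For every $d\ge3$ there is an $n_0$ such that equality holds in \eqref{upper} for
all $n>n_0$.
\end{theorem}

The theorem is stated without a bound on $n_0$, and its proof by iterative
absorption treats $d$ as a constant. Here we let the dimension grow as a power of
the number of vertices.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that for all $d\ge3$ and $n\ge d^C$,
\[
H_s(n,d)=\left\lfloor\frac1{d-1}\binom n{d-1}-\frac d{d-1}\right\rfloor .
\]
\end{theorem}

For large $d$ the formula fails at $n=2d-1$ (Section~\ref{large}), so the true
threshold is $d^{\Theta(1)}$. We do not decide whether the formula holds for
$2d\le n<d^C$. Our proof is self-contained for all $d$ above an absolute constant,
and uses Theorem~\ref{known} only for the finitely many other values.

When $n$ is polynomial in $d$, the ridges left over by an approximate construction
may have density $d^{-O(1)}$, whereas the usual local modification, a
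cross-polytope, has $2^d$ facets. So we cannot afford a separate gadget for each
leftover ridge. Instead we give the vertices coordinates in a group of polynomial
size and treat a whole coset of ridges at once, at polynomial cost.

Several ingredients come from earlier work. Zero-sum packings go back to Graham and
Sloane \cite{GS}. Algebraic templates, cross-polytope trades and the random greedy
placement of gadgets are central to Keevash's work on designs \cite{K1,K2}. Covering
exceptional sets link by link follows the cover-down method of Glock, K\"uhn, Lo and
Osthus \cite{GKLO}. Switching gadgets of a different kind are used for the present
problem in \cite{GPRS}. The main new steps are Propositions~\ref{reservoir}
and~\ref{absorber}.

\section{Proof of main result}

Put $r=d-1$. Let $C_0$ be a large absolute constant, let $d$ be large in terms of
$C_0$, and let $n\ge d^{7C_0}$. Let $q$ be the largest power of two with
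$q^{C_0}\le n$. Then $q\ge d^6$ and $n<(2q)^{C_0}$. Set
\[
M=drq,\qquad E=\F_q^{12},\qquad B=\Z_M\times E,\qquad \Gamma=B\times B,\qquad
m=\lfloor n/|\Gamma|\rfloor .
\]
Terms $o(1)$ tend to zero as $d\to\infty$, uniformly in $n$.

\emph{Few} means at most $q^{O(1)}$. The \emph{degree} of a multiset of $t$-sets is
the largest number of its members containing a common $(t-1)$-set. The multiset is
\emph{sparse} if its degree is at most $q^{O(1)}m^{3/4}$. The implied constants are
absolute and do not depend on $C_0$. Since $m\ge q^{C_0-O(1)}$, we can choose $C_0$
so that every factor $q^{O(1)}$ in the proof is less than $m^{1/100}$.

\begin{definition}
A \emph{corridor} is a sequence $R_0,F_1,R_1,\dots,F_\ell,R_\ell$ of $(t+1)$-sets
$F_j$, its facets, and $t$-sets $R_j$, such that $R_{j-1}$ and $R_j$ are different
subsets of $F_j$, and a $t$-set lies in $F_i$ and $F_j$ with $i<j$ only if $j=i+1$
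and the set is $R_i$. Its \emph{ends} are $R_0$ and $R_\ell$. It \emph{covers} the
$t$-subsets of its facets, which are its ridges. It is \emph{stacked} if it has
$t+\ell$ vertices. Corridors are \emph{disjoint} if they cover no common ridge.
\end{definition}

Unless we say otherwise, $t=r$. A corridor with $\ell$ facets generates a complex of
diameter $\ell-1$ and covers $r\ell+1$ ridges. It therefore suffices to find a
corridor on $[n]$ that covers all but fewer than $r$ of the $r$-sets.

Split $[n]$ into $m$ \emph{classes}, each identified with $\Gamma$, and a remainder
$W$, identified with a subset of $\Gamma$. Each vertex thus has a \emph{coordinate}
in $\Gamma$. The \emph{core} of a vertex set consists of its vertices in $W$ and its
vertices in classes that it meets at least twice. Its \emph{support} is the set of
classes that it meets exactly once. The sets with core $D$ and support $T$ form a
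family $[D,T]$, which we identify with $\Gamma^T$. We call it a \emph{cell} if its
members have size $r$ and a \emph{box} if they have size $d$. Sets, cells and boxes
with empty core are \emph{generic}. We identify a generic cell or box with its
support, a subset of $[m]$.

A \emph{flat} in $\Gamma^T=B^T\times B^T$ is a product of two cosets of subgroups of
$B^T$. An \emph{affine} map is one that acts on the two factors separately, by a
homomorphism followed by a translation. A set of ridges is \emph{tidy} if the generic
cells that it meets form a sparse family, and its complement in each of these cells
is a disjoint union of few flats.

\begin{lemma}\label{flats}
Let $|T|\le d$.
\begin{itemize}
\item[(a)] If $S\subseteq S'$ are cosets in $B^T$, or flats in $\Gamma^T$, then
$S'\setminus S$ is a disjoint union of few cosets, or flats, respectively.
\item[(b)] Every flat can be partitioned into fewer than $r$ points and few
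$r$-tuples of flats, each tuple consisting of translates of one flat.
\item[(c)] Every flat has a linear order whose non-maximal elements can be
partitioned into few flats, on each of which the successor map is a translation.
\end{itemize}
\end{lemma}

\begin{proof}
Two nested subgroups of $B^T$ are joined by a chain of length at most $d\log_2|B|$
whose indices are primes not exceeding $|B|$. For product subgroups we refine one
factor at a time. This gives (a).

For (b) and (c), translate the flat to a subgroup and take such a chain
$U_0>\dots>U_h=0$. For (b), given fewer than $r$ cosets of $U_i$, split them into
cosets of $U_{i+1}$, remove as many $r$-tuples as possible, and continue. For (c),
suppose $U_1$ has been ordered, and let $g$ generate $U_0/U_1$, of order $p$. Order
$U_0$ by listing $\xi,\xi+g,\dots,\xi+(p-1)g$ for each $\xi\in U_1$ in turn. The
successor map is translation by $g$ on $p-1$ cosets of $U_1$. On the last coset it
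has as many pieces as it has on $U_1$.
\end{proof}

The plan is as follows. We first cover the non-generic ridges, at the price of
entering a sparse family of generic cells. An absorber completes those cells, and a
reservoir covers all the other cells. A switchboard, prepared in advance, joins the
resulting corridors into one.

\subsection{The random choices}

In this subsection $1\le t\le r$, and $J\subseteq[m]$ has at least $m-d$ elements.
We are given a sparse family $\cS$ of $t$-subsets of $J$ and a sparse family $\cF$ of
$(t+1)$-subsets, both to be avoided. A \emph{packing} is a family of $(t+1)$-sets no
two of which share a $t$-set.

\begin{lemma}\label{packing}
There is a packing on $J$ that has no member in $\cF$, covers no member of $\cS$, and
leaves only a sparse family of $t$-sets uncovered.
\end{lemma}

\begin{proof}
Let $\Delta=q^{O(1)}m^{3/4}$ bound both degrees, with $\Delta\ge m^{3/4}$. Identify
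$J$ with $\Z_{|J|}$ by a uniformly random bijection. Take the $(t+1)$-sets with sum
zero, and discard those that are in $\cF$ or contain a member of $\cS$.

Fix a $(t-1)$-set $Q$ and condition on its labels. At most $t+1$ sets $Q+a$ lie in no
zero-sum set. Call a pair $\{a,b\}$ bad if $Q+a+b$ is in $\cF$ or contains a member
of $\cS$. There are at most $d\Delta m$ bad pairs. The pairs completing $Q$ to a
zero-sum set are disjoint. For $s=\lceil12d\Delta\rceil$, any $s$ given disjoint
pairs all do so with probability at most $(2/m)^s$. Hence $s$ bad pairs do so with
probability at most $(2ed\Delta/s)^s\le2^{-s}$. By a union bound over at most $m^d$
sets $Q$, some outcome leaves uncovered a family of degree at most $d+2s$.
\end{proof}

A \emph{stalk} from $\{v_1,\dots,v_t\}$ to a disjoint set $\{w_1,\dots,w_t\}$ is the
stacked corridor with these ends and with facets
\[
\{w_0,\dots,w_j,v_{j+1},\dots,v_t\},\qquad 0\le j\le t,
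\]
where $w_0$ is a further vertex.

A \emph{request} consists of a stacked corridor $K$ with few facets whose ends have
no common vertex, two $t$-subsets of $J$ called \emph{roots}, and a bijection from
each root to its own end of $K$. The roots may intersect or coincide. To form a
\emph{bridge}, attach at each end of $K$ a stalk from a new copy of its root, with
$v_j$ corresponding to $w_j$ under the bijection and with any choice of numbering.
Map the copies to the roots, and map all other vertices injectively to elements of
$J$ outside both roots. No facet meets both copies, so every facet is mapped
injectively. The images of the ridges other than the two ends are the \emph{new sets}
of the bridge. When $K$ is not specified, any choice will do. A \emph{pendant} facet
at $R$ is the first facet of a bridge from $R$ to itself.

\begin{lemma}\label{bridges}
Let $\cT$ be a packing, possibly empty, and take a list of requests whose roots form
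a sparse multiset. Bridges can be chosen so that no facet is mapped into $\cF$, and
the new sets are distinct, are neither roots nor members of $\cS$, and form a sparse
family with at most one set in each member of $\cT$.
\end{lemma}

\begin{proof}
Add the roots to $\cS$. Let $\Delta=q^{O(1)}m^{3/4}$, with $\Delta\ge m^{3/4}$, bound
the degrees of $\cS$, of $\cF$ and of the multiset of roots. Let $P=q^{O(1)}$ bound
the number of ridges of a bridge. In a \emph{random} bridge, the two numberings and
the injection are uniform and independent.

We first bound the sum, over all requests, of the probability that a fixed $t$-set
$S$ is a new set of the random bridge. Consider a ridge with $f\ge1$ non-root
vertices. Its other vertices form a uniformly random $(t-f)$-subset of one root.
There are $\binom tf$ subsets of $S$ of that size, each contained in at most
$\Delta\binom m{f-1}$ roots. The $f$ non-root vertices are mapped onto a given set
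with probability at most $2f!/m^f$. So the sum is at most
\begin{equation}\label{spread}
\sum_{f=1}^t P\binom tf\Delta\binom m{f-1}\binom tf^{-1}\frac{2f!}{m^f}
\le\frac{2d^2P\Delta}m .
\end{equation}

For a $(t-1)$-set $Q$, let $\mathcal A_Q$ consist of the $t$-sets that contain $Q$ or
lie in a member of $\cT$ containing $Q$. Then $|\mathcal A_Q|\le2dm$. Put
$\mu=8d^3P\Delta$. Treat the requests in turn, and stop if some $\mathcal A_Q$
contains more than $2\mu$ new sets. Until then, the \emph{unavailable} $t$-sets,
those that are in $\cS$, are already used, or share a member of $\cT$ with a used
set, have degree at most $\Delta+4\mu$.

The new sets of a single bridge are automatically distinct. Each new set, each facet
and each union of two new sets contains the image of a non-root vertex, which we may
expose last. So a new set is unavailable with probability at most
$2(\Delta+4\mu)/m$, a facet is in $\cF$ with probability at most $2\Delta/m$, and two
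new sets lie in one member of $\cT$ with probability at most $2/m$. With probability
at least $1/2$ none of these events occurs. We choose the bridge conditioned on this,
which at most doubles all probabilities.

The number $Z$ of new sets in $\mathcal A_Q$ grows by at most $P$ in each step. By
\eqref{spread}, the conditional expectations of its increments sum to at most $\mu$.
Hence $\mathbb E\exp(Z/P)\le\exp((e-1)\mu/P)$ and
$\Pr(Z>2\mu)\le\exp(-\mu/4P)$. A union bound over $Q$ shows that with positive
probability the process never stops.
\end{proof}

Both lemmas increase the implied constant in ``sparse''. We apply them only a bounded
number of times in succession, except in Section~\ref{sec:cover}, where we keep an
explicit bound.

\subsection{The reservoir}

To \emph{blow up} by a set $Z$ is to replace each vertex $v$ by $\{v\}\times Z$. The
sets \emph{over} a set $F$ are the elements of $Z^F$. We say that two $d$-sets
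\emph{meet} if they share a ridge.

\begin{definition}
A \emph{reservoir} for a family $\cD$ of $r$-sets consists of the following $d$-sets.
\begin{itemize}
\item A packing $\cT$ that covers no member of $\cD$.
\item For each $R\in\cD$, a list of $q$ \emph{feeders} containing $R$, whose other
ridges are covered by $\cT$. No member of $\cT$ meets two feeders.
\item Some \emph{links}, not in $\cT$, all of whose ridges are covered by $\cT$ and
lie in no feeder.
\end{itemize}
The bipartite graph that joins each link to the members of $\cT$ it meets is required
to be connected, with maximum degree at most $dm$.
\end{definition}

\begin{proposition}\label{reservoir}
Take a reservoir for $\cD$ and blow up by $\Z_N\times E$, where $M\mid N$. Let $G$ be
a $d$-set with two distinguished ridges $R_0,R_1$, and let $\cD'\subseteq\cD$ contain
all ridges of $G$. Then there are disjoint corridors, with facets over $G$ and over
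the sets of the reservoir, that join the ridges over $R_0$ bijectively to those over
$R_1$. They cover exactly the ridges that lie over $\cD'$ or over a ridge covered by
$\cT$.
\end{proposition}

The proof uses some linear algebra. Write $E=E_1\times\dots\times E_6$ with
$E_c=\F_q^2$. A \emph{form of color $c$} on $E^R$ is a map
$\phi(y)=\sum_{u\in R}\phi_u(y_u)$ in which each $\phi_u$ is a non-zero linear
functional depending only on the component in $E_c$. The set $\{\phi=a\}$ is the
\emph{slice} with \emph{label} $a\in\F_q$. A \emph{packet} is a coset in $E^F$ that
projects injectively to $E^{F-v}$ for every $v\in F$.

\begin{lemma}\label{packets}
Let $|F|\le d$ and $I\subsetneq F$. Suppose that forms $\phi^v$ on $E^{F-v}$, of
distinct colors, are given for $v\in I$.
\begin{itemize}
\item[(a)] Let $c$ be a further color. There are forms $\phi^v$ of color $c$ for
$v\notin I$, and packets $X_a$ for $a\in\F_q$, such that $X_a$ projects onto
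$\{\phi^v=a\}$ for every $v\in F$.
\item[(b)] Let $f_v\colon\F_q\to\F_q$ be arbitrary maps, for $v\in I$. There are
packets $X_a$ for $a\in\F_q$ such that $X_a$ projects onto $\{\phi^v=f_v(a)\}$ for
$v\in I$, while for $v\notin I$ their projections partition $E^{F-v}$.
\end{itemize}
In each case the packets are distinct fibers of one linear map $E^F\to\F_q^{13}$.
\end{lemma}

\begin{proof}
Choose independent functionals $\lambda,\lambda'$ and $\lambda_v$ $(v\in I)$ on
$\F_q^{13}$. Put $\nu_v=\lambda_v$ for $v\in I$ and $\nu_v=\lambda+\beta_v\lambda'$
for $v\notin I$. Here the $\beta_v\in\F_q$ are distinct in case (a) and zero in
case (b).

For each $u\in F$ we choose an isomorphism $\Lambda_u\colon E\to\ker\nu_u$. The
functionals $\lambda_v$ with $v\in I-u$ are independent on $\ker\nu_u$. They remain
so together with $\lambda'$ if $u\notin I$, and together with $\lambda,\lambda'$ if
$u\in I$. Functionals of different colors are independent, so we can arrange that
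$\lambda_v\Lambda_u=\phi^v_u$ for $v\in I-u$. In case (a) we also arrange that
$\lambda'\Lambda_u$ is the second coordinate of $E_c$ and, if $u\in I$, that
$\lambda\Lambda_u$ is the first. Then $\nu_v\Lambda_u$ is a non-zero functional of
color $c$ whenever $v\notin I$ and $v\ne u$.

The fiber $\{y:\sum_u\Lambda_uy_u=p\}$ projects along $v$ bijectively onto
\[
\Big\{y\in E^{F-v}:\sum_{u\ne v}\nu_v\Lambda_uy_u=\nu_v(p)\Big\}.
\]
For $X_a$ take $p$ with $\lambda(p)=a$ and $\lambda'(p)=0$, and with
$\lambda_v(p)=a$ in case (a) and $\lambda_v(p)=f_v(a)$ in case (b).
\end{proof}

\begin{proof}[Proof of Proposition \ref{reservoir}]
We blow up first by $\Z_N$ and then by $E$.

\step{Step 1: leaves and centers.}
Number the vertices of each $T\in\cT$ by $1,\dots,d$, and put
$\sigma(a)=\sum_l la_l\bmod d$ for $a\in\Z_N^T$. Call $a$ a \emph{leaf} if
$\sum a_l=0$. Call it a \emph{heavy center of type} $c\in\{1,2,3\}$ if $\sum a_l=1$
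and $\sigma(a)=c$. Every ridge over a ridge of $T$ lies in exactly one leaf and at
most one heavy center. A leaf $a$ meets exactly three heavy centers, one of each type
and in three different ridges. They are $a+\mathbf e_l$ with $l\equiv c-\sigma(a)$.

Over $G$ and over each feeder take the sets with sum zero, and call them
\emph{lifts}. Over each link choose one set, a \emph{light center}, so that no leaf
or heavy center meets two light centers. This can be done greedily: each of the $d$
ridges of a random candidate is uniform among $N^r$ possibilities, at most $2dm$ of
them are excluded, and $2d^2m<N^r$. Note also that a leaf or heavy center meets at
most one lift of a feeder.

Let $\mathcal G$ be the bipartite graph joining each center to the leaves it meets.
Centers have degree $d$ and leaves have degree $3$ or $4$. We claim that $\mathcal G$
is connected. Put $\mathbf f_j=\mathbf e_{j+1}-\mathbf e_j$, with indices modulo $d$.
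A center $z$ of type 1 has a common neighbor with the center $z+\mathbf f_j$ of type
2, and the latter has a common neighbor with the center $z+\mathbf f_j-\mathbf f_i$
of type 1. The difference of two centers of type 1 over $T$ is $\sum c_j\mathbf f_j$
with integers $c_j$ whose sum is divisible by $d$. As $\sum\mathbf f_j=0$, we may
take that sum to be zero. So the part of $\mathcal G$ over $T$ is connected, and the
light centers connect these parts.

\step{Step 2: packets.}
Now blow up by $E$. Apply Lemma~\ref{packets}(a) with color 6 to the lifts of $G$,
and give all other ridges over $\cD$ arbitrary forms of color 6. Then apply it with
color 5 to the lifts of feeders, with color 4 to the light centers, and with color
$c$ to the heavy centers of type $c$. In each case keep the forms already assigned to
ridges. By Step 1 these have distinct colors. Call a ridge of a leaf \emph{special}
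if it has received a form. The special ridges of a leaf have distinct colors.

The packets over the lifts of $G$ are themselves families of one-facet corridors from
ridges over $R_0$ to ridges over $R_1$. They cover every ridge over a ridge of $G$
once. Keep all of them but one, and let $S_0,S_1$ be the slices of the omitted packet
over $R_0,R_1$. We shall cover everything else that is required by one chain of
packets leading from $S_0$ to $S_1$.

For each slice over $\cD'$ that is not yet covered, say with label $a$, select the
packet with this slice in a lift of the $a$-th feeder. Every selected packet gets two
\emph{ports} among its slices. For the packets at $S_0$ and $S_1$, the ports are that
slice and one slice on a leaf. For the others they are any two slices on leaves. For
a leaf $x$, put $\delta_x=1$ if it carries a port of one of these packets,
$\delta_x=2$ if it carries another slice of one, and $\delta_x=0$ otherwise. The
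number $f$ of these packets is congruent to $d$ modulo $N$, so
\[
\sum_x\delta_x=2rf-(2f-2)\equiv0\pmod{2r}.
\]

\step{Step 3: how many packets to take from each center.}
We find integers $w_z$ for the centers $z$ and $p_{xz}$ for the edges of $\mathcal G$
with
\begin{equation}\label{balance}
\sum_{x\sim z}p_{xz}=2w_z,\qquad \sum_{z\sim x}(2w_z-p_{xz})+\delta_x=2q .
\end{equation}
Start with integers $h_{xz}$ that equal $d^3$ at light centers, are within $d^3$ of
$2q/3$ at heavy centers, and satisfy $\sum_z h_{xz}=2q-\delta_x$. Take a spanning
tree of $\mathcal G$ rooted at a center. Treat the other vertices from the bottom up,
changing only the edge to the parent. At a center, make the sum of its edges
divisible by $2r$, by a change of less than $2r$. At a vertex $x$ that is a leaf in
the sense of Step 1, restore the sum $2q-\delta_x$, by a change of less than $6r$.
The number of leaves is a multiple of $N$, so the total $\sum_x(2q-\delta_x)$ is
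divisible by $2r$. Hence so is the sum at the root.

Put $w_z=\frac1{2r}\sum_xh_{xz}$ and $p_{xz}=2w_z-h_{xz}$. Then \eqref{balance}
holds, and since $q\ge d^6$,
\[
\begin{array}{lll}
w_z=(1+o(1))\,q/3,& p_{xz}=(1+o(1))\,2q/(3d)&\text{for heavy }z,\\[2pt]
w_z=(1+o(1))\,d^3/2,& p_{xz}=(1+o(1))\,d^2&\text{for light }z.
\end{array}
\]
Select $w_z$ packets of each center, so that no slice belongs to two selected
packets. This is possible because a heavy center has to avoid at most $d^3+1$ labels.

On the $d$ neighbors of $z$ there is a connected loopless multigraph with degrees
$p_{xz}$. Indeed, after taking a spanning cycle, the remaining degrees have even sum
and none exceeds half of the sum. Its $w_z$ edges tell us the two ports of each
selected packet of $z$.

Regard every selected packet as an edge between the leaves that carry its ports, with
two extra vertices for $S_0$ and $S_1$. The resulting multigraph is connected, and by
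\eqref{balance} every leaf has even degree. Fix an Euler trail from $S_0$ to $S_1$.

\step{Step 4: the packets over a leaf.}
Fix a leaf, visited $\pi$ times by the trail. Suppose its special ridge $i$ carries
$p_i$ ports and $g_i$ other slices of selected packets. By \eqref{balance},
\[
\sum_i g_i+\pi=q .
\]
Three \emph{major} ridges, say $1,2,3$, have $g_i=(1/3+o(1))q$. All other $g_i$, and
$\pi$, are $o(q)$.

For each visit we choose a word in the special ridges, with no two equal neighbors,
whose first and last letters are the ridges by which the trail enters and leaves. We
want each $i$ to occur $g_i$ times in total as an interior letter. Begin with words
of length three that have a major letter in the middle. Insert each required
occurrence of a non-major letter $b$ by replacing an interior major letter $a$ with
$aba$. The major letters are still needed $(1/3+o(1))q$ times each. We may assume
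that $1$ occurs in the interior, and we insert in front of it the word
\[
(12)^\alpha(123)^\epsilon(23)^\beta(13)^\gamma .
\]
Here $\epsilon\in\{1,2\}$ is chosen to have the parity of the total still needed. The
three required counts then determine positive integers $\alpha,\beta,\gamma$.

The words have $q$ gaps between consecutive letters, which we index by $\F_q$. Define
$f_i$ on the gaps as follows. A gap next to an end letter $i$ gets the label of the
corresponding port. The two gaps next to an interior letter $i$ get a common label.
Every other gap gets a label of its own. The last two rules need
$g_i+(q-p_i-2g_i)$ labels, and we use exactly the $q-p_i-g_i$ labels of the slices
that belong to no selected packet. Take the packets given by Lemma~\ref{packets}(b).

Each word now describes a chain of packets from its entry port to its exit port. Every
slice of a special ridge is covered, the other ridges of the leaf are covered once,
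and the only slices in two packets are those joining consecutive packets. Substituting
these chains into the Euler trail gives one chain from $S_0$ to $S_1$. Each packet
matches two consecutive joining slices bijectively, so the chain is a family of
disjoint corridors from $S_0$ to $S_1$.
\end{proof}

\subsection{The non-generic ridges}\label{sec:cover}

A \emph{bundle} is a family $(P_\xi)_{\xi\in\Xi}$ of disjoint corridors, indexed by a
flat, that are images of one stacked corridor, the \emph{pattern}. Each vertex of the
pattern is sent to a fixed class, or to $W$, with a coordinate that is an affine
function of $\xi$. Since the corridors are disjoint, the image of any one ridge of
the pattern determines $\xi$.

\begin{proposition}\label{cover}
Let $J_0$ be a set of few classes. There is a family of disjoint bundles, whose
corridors have few facets, that covers all non-generic ridges and has only generic
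ends. The set of covered ridges is tidy and meets no generic cell contained in $J_0$.
Each cell contains ends of few bundles.
\end{proposition}

We first describe how to fill a blow-up by $B$. Call a set of facets in $B^T$
\emph{regular} if its dual graph is a union of disjoint paths and $B^T$ has a
partition into few cosets with the following properties. The set is a union of parts,
and if two of its facets share a ridge, then their parts project bijectively onto the
same coset of ridges. For example, the set $L$ of points with sum zero is regular. It
covers every ridge once.

A \emph{half} of $B^R$ is a set $\{y:\sum_{v\in R}\chi_v(y_v)=\epsilon\}$, where the
$\chi_v\colon B\to\F_2$ are non-zero homomorphisms that factor through $E$.

\begin{lemma}\label{fill}
Let $2\le|T|\le d$.
\begin{itemize}
\item[(a)] If $H$ is a half of $B^{T-i}$, there is a regular set without isolated
facets that covers exactly the ridges outside $H$.
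\item[(b)] If $|T|=r$, there is a regular set without isolated facets that covers all
ridges.
\end{itemize}
\end{lemma}

\begin{proof}
(a) After an automorphism in each coordinate, we can write
$y_v=(x_v,y'_v)\in\F_2\times B'=B$ so that $H=\{\sum_{v\ne i}x_v=\epsilon\}$. Take the
facets with $\sum_{v\ne i}x_v=\epsilon+1$ and $\sum_{v\in T}y'_v=0$. They form two
cosets, according to the value of $x_i$, which are matched along the direction $i$.
Ridges in the other directions are covered once.

(b) Number $T$ by $1,\dots,r$. Call $a\in\Z_M^T$ a leaf if $\sum a_l=0$, and a center
if $\sum a_l=1$ and $\sum la_l\equiv0\pmod r$. Each leaf shares a ridge with exactly
one center, in the direction $i\equiv-\sum la_l$. Apply Lemma~\ref{packets}(a) once,
with $I=\emptyset$, and use the result over all centers.

Put $s=\lceil q/(4r-2)\rceil$ and $w=q/2+s$, so that $w\le2rs\le2w$. Select $w$
packets. Write the list $1,\dots,r$ out $2s$ times and cut it into $w$ blocks of
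length one or two. This gives each selected packet one or two ports, with $2s$ ports
in each direction. Over all leaves with direction $i$ use the same packets from
Lemma~\ref{packets}(b), where $I=\{i\}$ and $f_i$ takes each of the $2s$ port labels
once and each of the $q/2-s$ unselected labels twice.

All ridges are covered. Every packet over a leaf shares exactly one slice, so the
paths have two or three facets. The required partition is given by $\sum a_l$, by
$\sum la_l\bmod r$, and by the linear maps of Lemma~\ref{packets}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cover}]
We process the non-empty cores $D$ of ridges in order of decreasing size. At stage
$D$ we add only facets with core $D$. A box is \emph{used} if it contains an added
facet.

Deleting a vertex outside $D$ from a facet in $[D,T]$ gives a ridge with core $D$.
Deleting $u\in D$ gives a ridge in $[D-u,T]$, unless $u$ lies in a class $j$ that
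meets $D$ in exactly two vertices $u,u'$. In that case it gives a ridge in
$[D-u-u',T+j]$ whose vertex in class $j$ is $u'$. These are the \emph{outer cells} of
the box. Different boxes with the same core have different outer cells.

A cell is \emph{touched} if it is an outer cell of a used box or a generic cell
contained in $J_0$. For a core $D'$, possibly empty, let $c(D',T)$ be the number of
used boxes $[D'+u+u',T]$ in which $u,u'$ lie in one class that does not meet $D'$. We
maintain the following.
\begin{itemize}
\item[(I1)] The added facets form disjoint bundles. Every ridge with a processed core
is covered and is not an end.
\item[(I2)] Every used box has a partition into few flats, and the facets occupying a
given place in a bundle form one part of their box. For each cell $[D,R]$, few boxes
$[D,R+a]$ are used.
\item[(I3)] No cell is touched twice, and $c(D',T)\le\sqrt m+1$ always.
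\end{itemize}
The bounds in (I2) will not depend on earlier stages. By (I2) and (I3), a touched
cell with an unprocessed or empty core contains ends of few bundles, and its uncovered
part is a disjoint union of few flats.

\step{Consequences of the invariants.}
The touched cells $[D',Q+a]$ with given $D'$ and $Q$ arise from used boxes of three
kinds:
\[
[D'+u,\,Q+a],\qquad [D'+u+u',\,Q+a-j]\ \ (j\in Q),\qquad [D'+u+u',\,Q].
\]
In the first kind $u$ lies in $W$ or in a class meeting $D'$. In the second $u,u'$
lie in class $j$, and in the third they lie in class $a$. By (I2) there are few boxes
of the first two kinds, and there are at most $c(D',Q)$ of the third. The cells inside
$J_0$ contribute few more. So the supports of the touched cells with a given core have
degree at most $2\sqrt m$.

At the start of stage $D$, call a box $[D,T]$ \emph{forbidden} if one of its outer
cells is touched, or if $c(D',T)\ge\sqrt m$ for some $D'$ obtained from $D$ by
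deleting a class that meets it exactly twice. Avoiding forbidden boxes preserves (I3).
Fix a cell $[D,R]$. At most $2d\sqrt m$ boxes $[D,R+a]$ are forbidden for the first
reason. By (I2) we have $\sum_ac(D',R+a)\le m|\Gamma|^2q^{O(1)}$, so at most
$q^{O(1)}\sqrt m$ are forbidden for the second. Thus the forbidden boxes have degree
at most $m^{3/4}$.

\step{Stage $D$.}
Put $t=r-|D|$. If $t=0$, the only ridge with core $D$ is $D$, which is not yet
covered. Add one facet $D+v$ in a box that is not forbidden, and choose its two ends
by deleting two different vertices of $D$.

Now let $t\ge1$. We identify cells and boxes of core $D$ with their supports, and let
$J$ be the set of classes not meeting $D$. In every application of
Lemmas~\ref{packing} and~\ref{bridges}, $\cF$ is the family of forbidden boxes.

To \emph{put a domino} on a flat $S$ in a cell $R=\{v_1,\dots,v_t\}$, take the first
two facets $R+w_0$ and $R-v_1+w_0+w_1$ of a bridge. For each $y\in S$ add one facet in
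each of these two boxes, giving $w_0$ the coordinate $-\sum y_v$ and $w_1$ the
coordinate $y_{v_1}$. The two facets share a ridge, and dominoes for different $y$
have no common ridge. In each new cell the covered set is a single flat.

\emph{Round 1.} In each touched cell, split the uncovered part into few flats. Put a
domino on each of them, and on each flat that is the end of a bundle. Use
Lemma~\ref{bridges} to keep the new cells distinct, untouched and sparse. The touched
cells are now covered and contain no ends.

\emph{Round 2.} By Lemma~\ref{packing}, choose a packing $\cT$ that avoids the touched
cells and the new cells. Let $R$ be an untouched cell that $\cT$ does not cover. Its
covered set is empty or is a flat $S^1\times S^2$. Fix a half $H$ of $B^R$ whose
homomorphisms $\chi_v$ are distinct, and let $H'$ be its complement.

If the covered set is empty, put dominoes on $B^R\times H$ and $B^R\times H'$.
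Otherwise split $B^R\setminus S^1$ and $B^R\setminus S^2$ into few cosets. Put
dominoes on $S\times H$ and $S\times H'$ for the cosets $S$ of the first set, and on
$H\times S$ and $H'\times S$ for those of the second. Now $R$ is covered. A ridge in
$(B^R\setminus S^1)\times(B^R\setminus S^2)$ lies in two dominoes, which together form
a path of four facets. Subdividing the flats by their mutual intersections, and by
$S^1$ or $S^2$, groups the paths into few bundles.

By Lemma~\ref{bridges}, we can place these dominoes so that their new cells are
covered by distinct members of $\cT$. In each new cell the covered set is the product
of a coset and a half, in some order. Indeed, put $\chi_{w_0}=0$. Deleting $v$ from
the zero-sum extension of a half then gives the half defined by the non-zero
homomorphisms $\chi_u-\chi_v$.

\emph{Round 3.} Let $T\in\cT$, and let $L\subseteq B^T$ be the zero-sum set. For
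$\xi\in L$, the set $\{\xi\}\times B^T$ is a blow-up of $T$ by $B$. The ridges of
these blow-ups partition the cells $T-i$. Let $Y=L$ if $|D|\ge2$, and let $Y$ be the
set from Lemma~\ref{fill}(b) if $|D|=1$.

If no cell of $T$ has been entered, add the facets $L\times Y$. Otherwise exactly one
cell $T-i$ has been entered, say in $S\times H$; the other order is symmetric. Let
$L_S$ be the coset of points of $L$ that project into $S$, and let $Y_H$ be the set
from Lemma~\ref{fill}(a). Add
\[
(L_S\times Y_H)\cup((L\setminus L_S)\times Y).
\]
This covers exactly the uncovered ridges in the cells of $T$. By Lemma~\ref{flats}(a)
and regularity, the resulting paths fall into few bundles, and the box has a partition
as in (I2).

Finally, give each new or extended path its missing ends by deleting a vertex of $D$
from the terminal facet, using the same vertex throughout a bundle. A path with only
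one facet needs two different vertices of $D$, and such paths occur only when
$|D|\ge2$. The new ends lie in outer cells, so (I1) holds. The construction also gives
(I2).

A corridor is created with at most four facets. Each extension adds two facets and
moves an end to a smaller core, so corridors have at most $4d$ facets. After the last
stage, the consequences of the invariants for the empty core give the remaining
assertions.
\end{proof}

\subsection{The switchboard}

\begin{proposition}\label{switchboard}
Let $1\le k\le q^{O(1)}$. There are distinct generic cells
$X_1,\dots,X_k,Y_1,\dots,Y_k$ and a tidy set $\cU$, containing these cells and all
non-generic ridges, with the following property. Suppose that disjoint corridors join
the ridges of $\bigcup X_i$ bijectively to those of $\bigcup Y_i$ and cover no other
ridge of $\cU$. Then a single corridor covers exactly their ridges together with
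$\cU$.
\end{proposition}

\begin{proof}
We first build two structures on a set $J_0$ of few classes. Any family of cells
inside $J_0$ is sparse. Choose $2k$ pairwise disjoint $r$-sets of classes as the cells
$X_i$ and $Y_i$.

\step{Separating the ridges of a cell.}
Let $\{c_1,\dots,c_r\}$ be one of these cells. For $0\le l\le r$ and $g\in\Gamma$,
choose a vertex $v(l,g)$ in a new class of its own. For $y\in\Gamma^r$ put
$y_0=-\sum y_l$, and take the stalk from the ridge $y$ to
$\{v(1,y_1),\dots,v(r,y_r)\}$ with $w_0=v(0,y_0)$. Each of its ridges determines $y$,
so these stalks are disjoint. In every cell that they meet they cover a single flat,
since some coordinates are fixed and the others are free. Their far ends lie in
distinct cells. In this way we obtain $N=k|\Gamma|^r$ \emph{entries} from the $X_i$
and $N$ \emph{exits} from the $Y_i$.

\step{Switches.}
Take $d$ pairs of vertices $\{a_l^0,a_l^1\}$ in $2d$ different classes. The facets
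$\{a_1^{\epsilon_1},\dots,a_d^{\epsilon_d}\}$ with $\sum\epsilon_l$ even cover each
ridge of this cross-polytope once. So do those with $\sum\epsilon_l$ odd. These are
the two \emph{settings} of the switch.

Regard each facet as a corridor whose ends omit the first and the second pair. For
each choice $K$ of vertices from the last $d-2$ pairs, two facets match
$K+a_1^0,K+a_1^1$ with $K+a_2^0,K+a_2^1$, and the two settings give the two possible
matchings. Fix one choice $K_0$, whose four ridges are the two inputs and two outputs
of the switch. For every other $K$ we shall join $K+a_2^0$ to $K+a_2^1$ by a bridge.
In either setting, this yields an \emph{idle} corridor from $K+a_1^0$ to $K+a_1^1$
covering the same ridges.

We need $\binom N2$ switches with no cell in common. Put $h=k^2|\Gamma|^2$, take $d$
groups of $h$ pairs of new classes, and use the zero-sum vectors of $\Z_h^d$ to pick
one pair from each group. This provides $h^r\ge N^2$ switches and completes the choice
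of $J_0$. Now apply Proposition~\ref{cover}.

\step{Turning a bundle into one corridor.}
Order the index set of each bundle by Lemma~\ref{flats}(c). For each flat $\Xi'$ on
which the successor map is $\xi\mapsto\xi+g$, we join the last ridge of $P_\xi$ to the
first ridge of $P_{\xi+g}$, for all $\xi\in\Xi'$ at once.

To do so, request a bridge between the two end cells whose middle part is the reversed
pattern of the bundle, prolonged by a stalk to make its ends vertex-disjoint. Give the
vertices of the pattern the coordinates they have in $P_\xi$. Along each stalk, copy
these coordinates and give $w_0$ minus their sum. The exception is the final root,
whose vertices have the coordinates of the first ridge of $P_{\xi+g}$. These differ
from the copied ones by constants. So every ridge of the bridge determines $\xi$, and
the corridors for different $\xi$ are disjoint.

Lemma~\ref{bridges} supplies all these bridges, avoiding the cells met so far. Each
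new cell receives a single flat, and each bundle has become one corridor.

\step{Wiring.}
The remaining connections are between individual generic ridges. We make them by one
more application of Lemma~\ref{bridges}, giving all new vertices the coordinate zero.
Each new cell receives one ridge.

Complete the idle corridors, and join them and the corridors of the previous step into
one corridor $\Pi$. Assign a switch to each pair $i<j$ in $[N]$, and order the switches
by increasing $j$. Lead wire $i$ from exit $i$, through the switches involving $i$, to
entry $i$. Make one exception: leave the last output on wire 1 loose, and attach $\Pi$
to entry 1 instead. Let $\cU$ be the set of ridges covered by everything constructed
in this proof. It is tidy and does not depend on the settings.

The settings realize every permutation of the wires, since every permutation is a
product over $j=2,\dots,N$ of at most one transposition $(i\,j)$ with $i<j$. The given
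corridors define a bijection from entries to exits. Choose the settings so that its
composition with the permutation of the wires is an $N$-cycle. Everything then forms
one corridor, from the free end of $\Pi$ to the loose output.
\end{proof}

\subsection{The absorber}

\begin{proposition}\label{absorber}
There is a positive integer $k=O(d^3)$, depending only on $d$, with the following
property. Let $\cS$ be a sparse family of generic cells containing distinct cells
$X_1,\dots,X_k,Y_1,\dots,Y_k$. Take a non-empty collection of disjoint flats in the
other cells of $\cS$, few in each cell. Suppose that they are grouped into $r$-tuples,
and that the flats in each tuple are translates of one another when their cells are
suitably identified with $\Gamma^r$ by ordering the classes.

Then there are disjoint corridors that join the ridges of $\bigcup X_i$ bijectively to
those of $\bigcup Y_i$. They cover exactly these $2k$ cells, the given flats, and a
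sparse family of whole generic cells outside $\cS$.
\end{proposition}

The idea is that membership in a flat is the conjunction of two conditions, one on
each factor of $\Gamma=B\times B$. A reservoir working in one factor can respond to an
arbitrary condition on the other. It remains to build a gadget that combines the two
conditions.

\begin{proof}
We build a gadget for each tuple and connect the gadgets in series. A gadget has $k$
\emph{source} cells and $k$ \emph{sink} cells. The sinks of each gadget are the
sources of the next, the first sources are the $X_i$, and the last sinks are the
$Y_i$.

A gadget is a $d$-partite family of abstract facets. Each of its vertices has a
\emph{position} in $[d]$ and is assigned a class. We start from vertex-disjoint
abstract ridges for the sources, the sinks and the cells of the $r$ flats, together
with $r-1$ separate facets $A'_1,\dots,A'_{r-1}$. The ridges for the flats are the
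\emph{targets}; their vertices have positions $1,\dots,r$ according to the given
orderings. We then attach pendant facets and bridges, with new abstract vertices, in a
bounded number of rounds.

Each round is carried out for all gadgets at once by Lemma~\ref{bridges}, and uses
each existing ridge as a root few times. The intermediate source cells and the facets
$A'_j$ are obtained in the same way, as parts of bridges rooted at a target. Thus
every facet receives $d$ different classes. The ridges other than the targets and the
$X_i,Y_i$ receive cells outside $\cS$ that form a sparse family. These cells are
distinct, apart from the intended identification of sinks with sources.

Bridges can be made $d$-partite with $4d$ or $4d+1$ facets, as we wish. In a stalk,
give $w_j$ the position of $v_j$ and give $w_0$ the missing position. A $d$-partite
stacked middle part is described by the sequence of positions missed by its ridges
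$R_0,R_1,\dots$. This can be any sequence with no equal neighbors, and the ends are
vertex-disjoint once every position occurs.

\step{Step 1: a gadget controlled by two bits.}
Which facets are \emph{present} will depend on two bits $b_1,b_2$. Attach pendant
facets $A_1,\dots,A_r$ to the targets. The $A_j$ are present when $(b_1,b_2)=(1,1)$,
and the $A'_j$ when $(b_1,b_2)=(1,0)$. We call this pair the \emph{state} $(s_1,s_2)$
of the facet. Every further facet in Steps 1 and 2 has a \emph{kind}
$\kappa\in\{1,2\}$ and a \emph{label} $\epsilon\in\{0,1\}$, and is present when
$b_\kappa=\epsilon$.

In each $A_j$ and $A'_j$, choose two ridges other than a target and call them
\emph{port} 1 and \emph{port} 2. The remaining ridges other than targets are
\emph{blocked}. The \emph{sites of kind $\kappa$} are the blocked ridges and the ports
numbered $\kappa$. Each $A_j$ has $r-1$ such sites and each $A'_j$ has $r$. So for
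each $\kappa$ we can match the sites on the $A_j$ with those on the $A'_j$. We use the
same matching in every gadget.

Join each matched pair by a bridge whose facets have kind $\kappa$ and alternating
labels, directed from $A_j$ to $A'_{j'}$. At a site of a facet with state
$(s_1,s_2)$, the terminal facet of the bridge gets the label $s_\kappa$ if the site is
a port, and $1-s_\kappa$ if it is blocked. These two labels determine whether we take
$4d$ or $4d+1$ facets. At each ridge between two consecutive facets of the bridge,
attach a pendant facet of the other kind, with the label of the later of the two.

We check what happens at the shared ridges.
\begin{itemize}
\item At a ridge between consecutive bridge facets, exactly one of the two is present.
The pendant facet is present together with the later one if $b_1=b_2$, and together
with the earlier one if $b_1\ne b_2$.
\item At a blocked ridge of a facet with state $(s_1,s_2)$, that facet alone is present
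if $(b_1,b_2)=(s_1,s_2)$. Both bridge facets are present if
$(b_1,b_2)=(1-s_1,1-s_2)$. Otherwise exactly one bridge facet is present.
\item At port $\kappa$, the bridge facet is present if $b_\kappa=s_\kappa$. It is
joined by the facet owning the port exactly when $(b_1,b_2)=(s_1,s_2)$.
\end{itemize}
Hence a present bridge facet shares its earlier ridge with another present facet
exactly when $b_1=b_2$, and its later ridge exactly when $b_1\ne b_2$. A present
pendant facet of either kind shares exactly one ridge, and a present $A_j$ or $A'_j$
shares exactly its two ports. The present facets therefore form disjoint paths. Each
goes from a facet of kind 1 to a facet of kind 2, either directly or through one $A_j$
or $A'_j$.

In particular, equally many facets of the two kinds are present. One of these numbers
depends only on $b_1$ and the other only on $b_2$, so both are constant. We define $k$
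to be this constant.

\step{Step 2: sources, sinks and reservoirs.}
For each label, match the $k$ facets of kind 1 with the sources and the $k$ facets of
kind 2 with the sinks. Join an unused ridge of each facet to its source or sink by a
\emph{supply bridge}, whose facets inherit its kind and label. For every value of the
bits, the present facets now form $k$ disjoint corridors from the sources to the
sinks.

The targets are covered exactly when $b_1=b_2=1$. Every other ridge is either always
covered, or covered exactly when $b_\kappa=\epsilon$, for some fixed $\kappa$ and
$\epsilon$. In the latter case call it \emph{$\kappa$-dependent}.

Add two separate reservoirs, numbered 1 and 2, for the family $\cD$ of all ridges built
so far. Each is made as follows. Attach $q$ pendant feeders to every ridge of $\cD$.
Attach a pendant member of $\cT$ to every other ridge of a feeder. List these members,
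and join unused ridges of consecutive ones by bridges with $4d+1$ facets. The facets
of these bridges are alternately links and further members of $\cT$, beginning and
ending with a link. Finally, attach a pendant member of $\cT$ to every ridge of a link
that $\cT$ does not yet cover.

\step{Step 3: coordinates.}
Let the $r$ flats be translates of the subgroup $U^1\times U^2$ of $B^r\times B^r$, and
let $L\subseteq B^d$ be the zero-sum set. For $\xi=(\xi^1,\xi^2)\in L\times L$, send an
abstract vertex $v$ in position $i$ to the vertex of its class with coordinate
$(\xi^1_i,\xi^2_i)+o_v$. The offsets $o_v$ are zero except on the targets, where they
are the translations giving the $r$ flats. For each abstract ridge this defines a
bijection from $L\times L$ to its cell.

Put $b_\kappa=1$ if $(\xi^\kappa_1,\dots,\xi^\kappa_r)\in U^\kappa$, and $b_\kappa=0$
otherwise. For each $\xi$, take the images of the present facets. They form disjoint
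corridors joining the source cells bijectively to the sink cells. In the target cells
they cover exactly the $r$ flats.

Now fix $\xi^1$, and hence $b_1$. Letting the second coordinates vary gives a blow-up
of the gadget by $B$. Let $G$ be an interior facet of a supply bridge of kind 1 that is
present for this $b_1$. Let $\cD'$ consist of the ridges of $G$ and the 1-dependent
ridges that are not covered for this $b_1$. Apply Proposition~\ref{reservoir} to
reservoir 1, with $R_0,R_1$ the ridges by which the bridge passes through $G$. Replace
the facets over $G$ by the resulting corridors. Do this for every $\xi^1\in L$, and
then do the same with the two factors exchanged, using kind 2 and reservoir 2.

Each replacement joins the same two sets of ridges as before, and all corridors pass
through it in the same direction. So we still have disjoint corridors from the sources
to the sinks. They now cover every cell of the gadget completely, except the target
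cells, in which they cover just the $r$ flats. Concatenating over all gadgets proves
the proposition.
\end{proof}

We can now assemble the pieces.

\begin{proof}[Proof of Theorem \ref{main}]
Take $k$ from Proposition~\ref{absorber}, and take $X_i$, $Y_i$ and $\cU$ from
Proposition~\ref{switchboard}. Choose a generic box $G$ pendant at $X_1$ whose other
cells do not meet $\cU$, and let $X_1'$ be one of those cells. The zero-sum facets of
$G$ join the ridges of $X_1$ to those of $X_1'$ and cover the $d$ cells of $G$.

In each generic cell that meets $\cU$, the complement of $\cU$ consists of few flats.
Split these by Lemma~\ref{flats}(b) into $r$-tuples of translates and single points.
Any two points are translates of one another, so we can group the points, across all
cells, into $r$-tuples. Fewer than $r$ ridges are left over, and we discard them.
Apply Proposition~\ref{absorber} to all the tuples, with $X_1'$ in place of $X_1$. Let
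$\cS$ there consist of the cells of $G$ and the cells meeting $\cU$.

We now have corridors from $\bigcup X_i$ to $\bigcup Y_i$. Together with $\cU$ they
cover all non-generic ridges and, apart from the discarded ridges, exactly a sparse
family of whole generic cells. By Lemma~\ref{packing}, choose a packing $\cT$ on $[m]$
that avoids these cells, such that the family $\cD$ of $r$-sets it leaves uncovered is
sparse.

We extend $\cT$ to a reservoir for $\cD$. By Lemma~\ref{bridges}, attach $q$ pendant
feeders to each member of $\cD$, with their new sets covered by distinct members of
$\cT$. Call an $r$-set \emph{good} if it is covered by $\cT$ and lies in no feeder.
The other $r$-sets form a sparse family. As links take all $d$-sets outside $\cT$ whose
ridges are all good. Every member of $\cT$ has a good ridge and meets at most $dm$
links. By Lemma~\ref{bridges}, any two good sets are joined by a bridge all of whose
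ridges are good. Each facet of such a bridge is a link or a member of $\cT$, so the
required graph is connected.

As a set, $\Gamma$ can be identified with $\Z_N\times E$, where $N=M|B|$. Apply
Proposition~\ref{reservoir} with $R_0=X_1$ and $R_1=X_1'$. Let $\cD'$ consist of the
cells of $G$ and those cells of $\cD$ in which nothing is covered yet. Replace the
zero-sum facets of $G$ by the resulting corridors. Proposition~\ref{switchboard} now
gives one corridor that covers every ridge except the fewer than $r$ discarded ones.

This proves equality in \eqref{upper} for all $d$ above an absolute constant and all
$n\ge d^{7C_0}$. For the finitely many smaller $d\ge3$, equality holds by
Theorem~\ref{known} once $n\ge d^C$, provided that $C\ge7C_0$ is large enough.
\end{proof}

\section{Large dimension case}\label{large}

Santos \cite[Proposition 2.5]{S2} observed that $H_s(n,d)$ is the length of a longest
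induced path in the Johnson graph $J(n,d)$. Taking complements of facets therefore
gives $H_s(n,d)=H_s(n,n-d)$, and Theorem~\ref{main} also settles the opposite end of
the range.

\begin{corollary}
If $3\le n-d\le n^{1/C}$, then
\[
H_s(n,d)=\left\lfloor\frac1{n-d-1}\binom n{d+1}-\frac{n-d}{n-d-1}\right\rfloor .
\]
\end{corollary}

The same symmetry shows that the threshold in Theorem~\ref{main} must grow at least
linearly with $d$.

\begin{proposition}
For all large $d$, the inequality \eqref{upper} is strict at $n=2d-1$.
\end{proposition}

\begin{proof}
By complementation and \eqref{upper},
\[
H_s(2d-1,d)=H_s(2d-1,d-1)\le\frac1{d-2}\binom{2d-1}{d-2}
=\frac{d-1}{(d-2)(d+1)}\binom{2d-1}{d-1}.
\]
This is smaller than $\frac1{d-1}\binom{2d-1}{d-1}$ by
$\frac{d-3}{(d-1)(d-2)(d+1)}\binom{2d-1}{d-1}$, which tends to infinity.
\end{proof}

It remains open whether equality holds in \eqref{upper} for all large $d$ and all
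$n\ge2d$. Our construction cannot reach that range, because it needs almost all ridges
to meet each class at most once, while the classes have size a power of $d$.

\end{document}
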